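\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}

\newcommand{\ad}{{\mathrm{ad}}}
\newcommand{\Fr}{{\mathrm{Fr}}}
\newcommand{\SL}{{\mathrm{SL}}}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}

\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}

\newcommand{\mA}{{\mathcal A}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mI}{{\mathcal I}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mU}{{\mathcal U}}

\newtheorem*{thmh}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Kac-Moody Groups and Density}
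\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20G44; Secondary 20E18, 17B67}
\keywords{Kac-Moody group, completion, pro-$p$ group, density}

\begin{abstract}
For every irreducible generalised Cartan matrix and every finite field we decide
whether the locally pro-$p$-complete Kac-Moody group maps onto the Mathieu-Rousseau group,
or, equivalently, whether the minimal Kac-Moody group is dense in the latter.
The answer can be read off the Dynkin diagram and depends on the field only through
its characteristic. The only obstruction is a determinant.
\end{abstract}

\maketitle

This paper compares two topological Kac-Moody groups over a finite field.

Let $G$ be a minimal Kac-Moody group over a finite field of characteristic $p$, and $U$ the
subgroup generated by its positive real root groups. Capdeboscq and Rumynin \cite{CRu} complete $G$
to a locally compact group $\widehat{G}$ in which the closure of $U$ is its full pro-$p$ completion
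$\widehat{U}$. By their Main Theorem, $\widehat{G}$ maps onto the Carbone-Garland group and onto the
Caprace-R\'emy-Ronan group. It also maps onto the Mathieu-Rousseau group $G^{ma+}$,
\emph{provided that $G$ is dense in $G^{ma+}$}.
We replace this proviso by an explicit necessary and sufficient condition.

Let $A=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix. Put $b_{ij}\coloneqq -a_{ij}$ for $i\neq j$.
An edge $\{i,j\}$ of the Dynkin diagram is \emph{heavy} if $\max(b_{ij},b_{ji})\geq p$.
A \emph{tail at $j$} is a subdiagram $i_1-i_2-\cdots-i_r$ of type $A_r$, $r\geq 1$, such that $\{i_1,j\}$
is the only edge joining it to the rest of the diagram. We call $A$ \emph{$p$-tame} if no two
heavy edges share a vertex and every heavy edge can be written as $\{i,j\}$ so that
\begin{itemize}
\item $i$ is the first vertex $i_1$ of a tail at $j$, and
\item either $b_{ij}b_{ji}=p$, or $b_{ji}=1$ and $b_{ij}<2p$.
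\end{itemize}

\begin{thmh}
Let $A$ be an irreducible generalised Cartan matrix, not necessarily symmetrisable, and $\mD$ a simply
connected root datum of type $A$. Let $G=G_\mD(\bF)$ where $\bF=\bF_q$, $q=p^a$, and let $U^{ma+}$ be the
standard Sylow pro-$p$ subgroup of $G^{ma+}$. The following statements are equivalent:
\begin{enumerate}
\item The natural homomorphism $\widehat{G}\rightarrow G^{ma+}$ is surjective, i.e., $G$ is dense in $G^{ma+}$.
\item There exists a continuous surjective homomorphism $\widehat{G}\rightarrow G^{ma+}$.
\item $U^{ma+}$ is topologically finitely generated.
\item $A$ is $p$-tame or of affine type.
\end{enumerate}
If they fail, then there is a continuous surjective homomorphism
$U^{ma+}\twoheadrightarrow\bZ_p^{\bN}$ that is trivial on $U$.
\end{thmh}

In particular, density depends on $p$ but not on $q$. If $A$ is symmetric and not of type $A_1^{(1)}$,
then $G$ is dense if and only if $p>\max b_{ij}$. In rank 2 it is dense if and only if
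$$p>\max(b_{12},b_{21})\qquad\mbox{or}\qquad b_{12}b_{21}\leq\max(4,2p-1).$$
Density can fail for $2$-spherical $A$: it fails over every $\bF_{2^a}$ for the triangle with one double edge.

The paper is organised as follows. Section 1 supplies the tools. They come from a presentation of the divided
power algebra attached to $U^{ma+}$ (Theorem~\ref{presentation}). In Section 2 we prove density and finite
generation for $p$-tame and affine matrices. In Section 3 we construct modules that contain a copy of their own
Frobenius twist. Over $\bF_q$ such a module has finite rank over a power series ring that commutes with
$U^{ma+}$, so there is a determinant (Theorem~\ref{determinant}). We find such a module in all the
remaining cases.

Density has been studied before. Rousseau proves it when $p>\max b_{ij}$, i.e., when there are no heavy edges
\cite[6.11]{Rou}, and gives a counterexample over $\bF_2$ \cite[6.10]{Rou}. Marquis gives counterexamples over
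every finite field \cite{Mar1}, and later shows that density fails whenever $b_{ij}\geq q+1$ and $b_{ji}\geq2$ for some
$i,j$ \cite[Prop.~B]{Mar2}. For a fixed matrix with a heavy edge these results leave all large $q$ open.
Capdeboscq and R\'emy prove (3) when $p>\max b_{ij}$ and ask whether this assumption can be dropped
\cite[2.2, 2.3]{CR}.

Our result concerns the image of $\widehat{G}$. We do not compute the congruence kernel of \cite{CRu}, and we
do not settle the question raised there whether its triviality forces $A$ to be affine.

\section{Presentation Theorem}

Let $\fg$ be the Kac-Moody algebra of $A$ over $\bQ$, defined by the Serre relations. Our convention is
$a_{ij}=\alpha_j(\alpha_i^\vee)$, so that $(\ad\, e_i)^{b_{ij}+1}e_j=0$. Let $\fn_\bQ$ be its positive part,
$\mU_\bZ$ the subring of the enveloping algebra of $\fn_\bQ$ generated by all $e_i^{(n)}=e_i^n/n!$, and
$\fn_\bZ\coloneqq\fn_\bQ\cap\mU_\bZ$. Put
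$$\mU\coloneqq\mU_\bZ\otimes\bF,\qquad \fn\coloneqq\fn_\bZ\otimes\bF,\qquad x_i(t)\coloneqq\sum_{n\geq0}t^ne_i^{(n)}.$$
The adjoint action $\ad$ of the Hopf algebra $\mU$ on itself preserves $\fn$.
We abbreviate $U^{ma+}$ to $\Gamma$ or $\Gamma(A)$.
Any assignment of positive integer degrees to the simple roots grades $\mU$ and $\fn$. Unless stated otherwise,
we grade by height.

We need two standard facts, see \cite[sec.~3]{Rou}, \cite[8.5--8.7]{Mar3} and \cite[sec.~2]{CR}.
\begin{itemize}
\item[${\bf (F_1)}$]
$\Gamma$ is the group of group-like elements in $\prod_h\mU_h$, and the real root groups are
$X_\alpha=\exp(\bF e_\alpha)$. Let $\Gamma_h$ consist of the elements $1+x+\cdots$ of $\Gamma$ with $x\in\mU_h$ and further
terms of higher degree. Taking the \emph{leading term} $x$ gives an isomorphism $\Gamma_h/\Gamma_{h+1}\cong\fn_h$.
\item[${\bf (F_2)}$]
$\Gamma$ is an open pro-$p$ subgroup of $G^{ma+}=\langle G,\Gamma\rangle$, and $G\cap\Gamma=U$.
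Every pro-$p$ subgroup of $G^{ma+}$ is conjugate to a subgroup of $\Gamma$.
\end{itemize}
By ${\bf (F_2)}$, $G$ is dense in $G^{ma+}$ if and only if $U$ is dense in $\Gamma$.
Commutators and $p$-th powers in $\Gamma$ induce commutators and $p$-th powers of leading terms.
Thus $\fn$ is a restricted Lie subalgebra of $\mU$. Since $\bF$ is perfect, we also get the following.
\begin{itemize}
\item[${\bf (F_3)}$]
Let $H\leq\Gamma$ be a closed subgroup. If $\fn$ is generated as a restricted Lie algebra by homogeneous
$\bF$-subspaces that consist of leading terms of elements of $H$, then $H=\Gamma$.
\end{itemize}

The relations in the next theorem are Lusztig's higher order Serre relations \cite[ch.~7]{Lus}.
The proof adapts the method used by Kumar and Mathieu for the character formula \cite{Kum,Mat1}, together with
the vanishing argument of Lauritzen and Thomsen \cite{LT}.

\begin{theorem}\label{presentation}
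The $\bF$-algebra $\mU$ is defined by the generators $e_i^{(n)}$, $i\in I$, $n\geq1$, and the following relations:
\begin{enumerate}
\item $x_i(s)x_i(t)=x_i(s+t)$.
\item If $i\neq j$ and $m>b_{ij}n$, then the coefficient of $s^mt^n$ in $x_i(s)x_j(t)x_i(-s)$ is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
The coefficient in (2) is $\ad(e_i^{(m)})e_j^{(n)}$. It vanishes in $\mU_\bZ$ by the Serre relations and the
Leibniz rule. To see that these relations suffice, it is convenient to write $f_i$ in place of $e_i$.
Let $\mF$ be the subring of the free algebra $\bQ\langle f_i\mid i\in I\rangle$ generated by all $f_i^{(n)}$.
It is the ring defined by the relations (1). Let $\mI$ be its ideal generated by the elements
$$S_{ij}^{m,n}\coloneqq\ad(f_i^{(m)})f_j^{(n)}\quad\mbox{ with } m>b_{ij}n.$$
We must prove that
\begin{equation}\label{bound}
\dim\,(\mF/\mI)_{-\beta}\otimes\overline{\bF}\;\leq\;\dim\mU_\beta
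\quad\mbox{ for all }\beta\in\textstyle\sum_i\bN\alpha_i.
\end{equation}
For this proof we choose a root datum with linearly independent simple roots that admits fundamental weights.

{\bf Step 1: an integrable module.}
Let $\lambda$ be a dominant integral weight. Let $\bQ\langle f_i\rangle v$ be the Verma module of highest weight
$\lambda$ over the Lie algebra defined like $\fg$ but without the Serre relations. The positive Serre elements
commute with every $f_l$ and kill $v$, so they act by zero. The lattice $\mF v$ is stable under all $e_l^{(r)}$, because
$e_l$ commutes with $f_i$ for $i\neq l$ and
\begin{equation}\label{kostant}
e_l^{(r)}f_l^{(n)}=\sum_t f_l^{(n-t)}\,H_t\,e_l^{(r-t)},\qquad H_t=\binom{\alpha_l^\vee-r-n+2t}{t}.
\end{equation}
Hence $\mU_\bZ$ acts on $\mF v$. We claim that $\mI v$ is a submodule. By \eqref{kostant} it is enough to show
that $e_l^{(r)}S_{ij}^{m,n}y\in\mI v$ for $m>b_{ij}n$ and $y\in\mF v$. This is clear if $l\neq i,j$. If $l=i$, it follows from
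$$\ad(e_i^{(r)})S_{ij}^{m,n}=\binom{b_{ij}n-m+r}{r}S_{ij}^{m-r,n},$$
since the binomial coefficient vanishes when $m-r\leq b_{ij}n<m$. If $l=j$, we apply $\ad(f_i^{(m)})$ to
\eqref{kostant} and get
$$e_j^{(r)}S_{ij}^{m,n}=\sum_{t,u}S_{ij}^{m-u,n-t}\cdot\ad(f_i^{(u)})(H_t)\cdot e_j^{(r-t)}.$$
The middle factor preserves $\mF v$. It vanishes if $u>t$, and also if $u>0=b_{ij}$. So $u\leq b_{ij}t$ in every
non-zero term, and then $m-u>b_{ij}(n-t)$. This proves the claim.

By \eqref{kostant}, the sum $R$ of all $\mF f_i^{(n)}v$ with $n>\lambda(\alpha_i^\vee)$ is a submodule too. Put
$$M\coloneqq\big(\mF v/(\mI v+R)\big)\otimes\overline{\bF}.$$
Each element of $\mF/\mI$ is killed by $\ad(f_i^{(n)})$ for all large $n$. Hence each vector of $M$ is killed by
$f_i^{(n)}$ for all large $n$. So $M$ is a locally finite weight module over the divided power algebra of each minimal
parabolic subalgebra. Therefore it is a rational module over each minimal parabolic group scheme $\fP_i$,
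and these actions agree on the Borel subgroup $\fB$. (See \cite{Mat2} or \cite[sec.~3]{Rou} for these groups.)

{\bf Step 2: vanishing.}
For a word ${\bf i}=(i_1,\ldots,i_r)$, reduced or not, consider the Bott-Samelson variety
$$Z=\fP_{i_1}\times^{\fB}\cdots\times^{\fB}\fP_{i_r}/\fB$$
over $\overline{\bF}$. Let $M_{\bf i}\subseteq M$ be the span of all $g_1\cdots g_rv$, $g_s\in\fP_{i_s}$.
The lines through these vectors form a line bundle on $Z$. Its dual $\mL_\lambda$ is globally generated, and
$M_{\bf i}^\ast$ embeds in $H^0(Z,\mL_\lambda)$.

The variety $Z$ is a tower of $\bP^1$-bundles with sections. The sections give the divisors $Z_s=\{g_s\in\fB\}$,
which meet transversally at one point. Induction along the tower shows that some $\sum m_sZ_s$ with all
$m_s>0$ is ample, and that $\omega_Z^{-1}\cong\mL_\rho(\sum Z_s)$ where $\rho(\alpha_i^\vee)=1$ for all $i$
(cf. \cite[Prop.~2.2.2]{BK}). Since $\mL_\rho$ has a section that does not vanish at $\bigcap Z_s$, the variety $Z$ is
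Frobenius split by the $(p-1)$-th power of an anticanonical section vanishing on $\sum Z_s$
\cite[Prop.~1.3.11]{BK}. By \cite[sec.~1.4]{BK} this yields injections
$$H^n(Z,\mL_\lambda)\hookrightarrow H^n\big(Z,\mL_\lambda^{p^e}(\textstyle\sum m_sZ_s)\big)$$
whenever $p^e>\max m_s$. The bundle on the right is ample, and ample line bundles on a projective Frobenius split
variety have no higher cohomology \cite[Th.~1.2.8]{BK}. Thus $H^n(Z,\mL_\lambda)=0$ for $n>0$.

{\bf Step 3: counting.}
By Step 2, the character of $H^0(Z,\mL_\lambda)^\ast$ is given by the Euler characteristic. In any characteristic this is
$D_{i_1}\cdots D_{i_r}(e^\lambda)$, where the $D_i$ are the Demazure operators. These are idempotent and satisfy the braid
relations, so we get $D_w(e^\lambda)$ for some $w\in W$. The Demazure character formula holds for
every generalised Cartan matrix \cite[Th.~8.2.9]{Kum}. It says that $D_w(e^\lambda)$ is the character of a subspace of a
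$\fg$-module of highest weight $\lambda$. Hence $\dim(M_{\bf i})_{\lambda-\beta}\leq\dim\mU_\beta$.

The module $M$ is the directed union of the $M_{\bf i}$, so $\dim M_{\lambda-\beta}\leq\dim\mU_\beta$. If all
$\lambda(\alpha_i^\vee)$ are large, then $R_{\lambda-\beta}=0$ and this is \eqref{bound}.
\end{proof}

The graded dual of $\mU_\bZ\otimes\bF_p$ is a commutative Hopf algebra. The transpose of its $p$-th power map
extends linearly to a Hopf algebra endomorphism $\Fr$ of $\mU$, with $\Fr(x_i(t))=x_i(t^p)$.
An element of $\Gamma$ is an algebra homomorphism from this dual to $\bF$. So $\Fr$ acts on $\Gamma$ by raising all
coordinates, in a homogeneous basis of $\mU_\bZ$, to the $p$-th power. In particular, $\Fr$ preserves each $\Gamma_h$,
and $\Fr^a$ is the identity on $\Gamma$.

The next corollary is a version of Lusztig's splitting of $\Fr$ \cite[ch.~35]{Lus}, cf.~\cite{KL}.

\begin{cor}\label{splitting}
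There is an algebra endomorphism $\Fr'$ of $\mU$ with $\Fr'(e_i^{(n)})=e_i^{(pn)}$.
\end{cor}
\begin{proof}
The relations (1) are preserved by Lucas' theorem. To check (2), consider
$$x_i(s)\,e_j^{(pn)}x_i(t)=\big(x_i(s)\,e_j^{(pn)}x_i(-s)\big)\,x_i(s+t).$$
It is a combination of the polynomials $s^u(s+t)^{pv+w}$ with $u\leq pb_{ij}n$ and $0\leq w<p$.
Discard all monomials except those in $s^p$ and $t^p$. Such a polynomial becomes $s^{u+w}(s^p+t^p)^v$ if $p\mid u+w$,
and zero otherwise. Now set $t=-s$. The result has degree at most $b_{ij}n$ in $s^p$. Its coefficient of $s^{pm}$ is
$\sum_r(-1)^re_i^{(pm-pr)}e_j^{(pn)}e_i^{(pr)}$, which therefore vanishes for $m>b_{ij}n$.
\end{proof}

\begin{prop}\label{generation}
Let $\fm\subseteq\fn$ be a graded Lie subalgebra that contains all $e_i$ and is stable under all $\ad(e_i^{(n)})$.
Then $\fm$ generates $\fn$ as a restricted Lie algebra.
\end{prop}
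\begin{proof}
Let $\mA$ be the associative subalgebra generated by $\fm$. The identities
\begin{equation}\label{digits}
e_i^{(n)}x=\sum_r\ad(e_i^{(r)})(x)\,e_i^{(n-r)},\qquad
e_i^{(pn+r)}=\frac{1}{r!}\,e_i^r\,e_i^{(pn)}\quad(0\leq r<p)
\end{equation}
show that $\mA\cdot\Fr'(\mU)$ is a left ideal. Hence it equals $\mU$. Let $n_h=\dim\fn_h$, and let $m_h$ be the
corresponding dimension for the restricted subalgebra generated by $\fm$. The algebra $\mA$ is spanned by
ordered monomials in a basis of that subalgebra, with exponents less than $p$. So the Hilbert series
$H(t)=\prod_h(1-t^h)^{-n_h}$ of $\mU$ satisfies, coefficient by coefficient,
$$H(t^p)\prod_h\Big(\frac{1-t^{ph}}{1-t^h}\Big)^{n_h}=H(t)\leq H(t^p)\prod_h\Big(\frac{1-t^{ph}}{1-t^h}\Big)^{m_h}.$$
This would fail in the least degree $h$ with $m_h<n_h$.
\end{proof}

We close this section with two ways of changing the matrix. We say that $A$ \emph{dominates} a generalised Cartan
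matrix $A'$ if $A'$ is indexed by a subset of $I$ and $b'_{ij}\leq b_{ij}$ there. We say that $A'$ is a \emph{rescaling} of
$A$ if $a'_{ij}=d_i^{-1}a_{ij}d_j$, where all $d_i$ are powers of $p$. A \emph{bridge} is an edge that lies on no
cycle. Taking $d_i$ constant on each side of a bridge, we can move a factor $p$ from one of its two entries to the
other and change nothing else.

Part (1) below is due to Marquis \cite[Th.~A]{Mar2}. Part (2) is an analogue of Chevalley's special isogenies, cf.~\cite{Hee}.

\begin{cor}\label{change}
Let $A$ and $A'$ be generalised Cartan matrices.
\begin{enumerate}
\item If $A$ dominates $A'$, then $\Gamma(A')$ is a continuous quotient of $\Gamma(A)$.
\item If $A'$ is a rescaling of $A$, then there is an isomorphism of pro-$p$ groups $\Gamma(A)\cong\Gamma(A')$ that
matches their subgroups $U$.
\end{enumerate}
\end{cor}
\begin{proof}
{\bf (1)} Send $x_i(t)$ to $x'_i(t)$, or to $1$ if $i$ is not an index of $A'$. This is a homomorphism of Hopf algebras,
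defined over $\bZ$. The image of $\fn$ is a restricted subalgebra of $\fn'$, and it equals $\fn'$ by
Proposition~\ref{generation}. Now apply ${\bf (F_3)}$.

{\bf (2)} If $m\leq b'_{ij}n$, then $d_im\leq b_{ij}d_jn$. So by Theorem~\ref{presentation} the rule
$x_i(t)\mapsto x'_i(t^{d_i})$ defines a homomorphism of Hopf algebras $\mU\rightarrow\mU'$. The exponents $d/d_i$, where
$d=\max d_i$, define one in the opposite direction. Both composites are powers of $\Fr$, so they are bijective on
$\Gamma$ and on $U$.

It remains to show that $U$ goes into $U'$, as the reverse direction is symmetric. Identify $\alpha'_i$ with
$d_i\alpha_i$. Then our homomorphism preserves weights and the two Weyl groups coincide. Hence the ray through a positive real root
$\alpha$ of $A$ contains exactly one root $\alpha'$ of $A'$, and $\alpha'$ is real. The image of an element of $X_\alpha$
is supported on this ray. After multiplication by a suitable element of $X_{\alpha'}$ it can have no non-zero leading term,
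so it becomes $1$.
\end{proof}

\section{Density of Kac-Moody Groups}

In this section we show that statement (4) of the Main Theorem implies (1) and (3).

\begin{theorem}\label{tame}
If $A$ is $p$-tame, then $\Gamma$ is topologically finitely generated and $U$ is dense in $\Gamma$.
\end{theorem}
\begin{proof}
Heavy edges are bridges. By Corollary~\ref{change}(2) we may assume that each of them has the form $\{i_1,j\}$, where
$J_j=\{i_1,\ldots,i_r\}$ is a tail at $j$ and
$$b_{j i_1}=1,\qquad p\leq b_{i_1j}<2p.$$
Distinct heavy edges have distinct vertices $j$. For all other $j$ put $J_j\coloneqq\emptyset$.
Then $b_{lj}<p$ whenever $l\notin J_j\cup\{j\}$.

Let $\nu$ run over $\sum_{i\in J_j}\bN\alpha_i$ and put
$$V_j\coloneqq\bigoplus_\nu\fn_{\alpha_j+\nu},\qquad E_j\coloneqq\bigoplus_\nu\fn_{\alpha_j+p\nu}.$$
If $J_j=\emptyset$, then both are $\bF e_j$. Otherwise let $b=b_{i_1j}$, and let $\mU_J\subseteq\mU_\bZ$ be the subring
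of the tail. Over $\bQ$, the space $V_j$ is the $b$-th symmetric power of an $(r+1)$-dimensional
$\mathfrak{sl}_{r+1}$-module, with lowest weight vector $e_j$. The part of $\mU_\bZ$ in the weights $\alpha_j+\nu$ is
$\mU_Je_j\mU_J=\ad(\mU_J)(e_j)\otimes\mU_J$. Hence the integral form of $V_j$ is $\ad(\mU_J)e_j$. So $V_j$ is the Weyl
module dual to the space of forms of degree $b$ in $r+1$ variables. The coefficient of $\alpha_{i_1}$ in its weights is at
most $b<2p$, so in the weights of $E_j$ it is at most $p$.

{\bf Finite generation.}
We claim that $\ad(e_l^{(pn)})E_j\subseteq E_j$ for all $l,j\in I$ and $n\geq1$. If $l\in J_j$, this is clear.
If $l\notin J_j\cup\{j\}$, then $e_l$ commutes with the tail and $pn>b_{lj}$, so the left-hand side is zero.
If $l=j$, then it is zero because $(pn+1)\alpha_j+p\nu$ is not a root. Indeed, for $\nu\neq0$ the reflection $s_j$
turns the coefficient of $\alpha_j$ into a number at most $p-(pn+1)<0$ and leaves $p\nu$ unchanged.

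Let $\fm$ be the Lie algebra generated by all $E_j$. It contains all $e_l$. By the claim and \eqref{digits} it is
stable under all $\ad(e_l^{(n)})$. By Proposition~\ref{generation} the finite-dimensional spaces $E_j$ generate $\fn$ as a
restricted Lie algebra. By ${\bf (F_3)}$ the group $\Gamma$ is topologically finitely generated.

{\bf Density.}
By ${\bf (F_3)}$ again, $\Gamma$ is topologically generated by its subgroups attached to the subdiagrams $J_j\cup\{j\}$.
So we may assume that $I=J_j\cup\{j\}$ with $J_j\neq\emptyset$. Give degree $1$ to the simple roots of the tail and degree
$N>rb$ to $\alpha_j$. All the generators of $\fn$ found above have degree less than $2N$. Thus it suffices to show that $U$
maps onto $\Gamma/\Gamma_{2N}$. It maps onto $\Gamma/\Gamma_N$, since all roots of the tail are real.

The group $\Gamma_N/\Gamma_{2N}$ is $V_j$, with the Levi subgroup $\SL_{r+1}(\bF)\leq G$ acting by conjugation.
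The image of $U\cap\Gamma_N=G\cap\Gamma_N$ is stable under this action. It contains the lines $\bF e_j$ and
$\bF[e_{i_1},e_j]$, because the roots $\alpha_j$ and $\alpha_{i_1}+\alpha_j=s_j(\alpha_{i_1})$ are real. So it is enough to prove
that the $\SL_{r+1}(\bF)$-translates of these two lines span $V_j$.

As functionals on forms, $e_j$ is evaluation at a basis vector and $[e_{i_1},e_j]$ is the derivative at that point along
another basis vector. A form killed by all their translates vanishes to second order at every point of $\bP^r(\bF)$.
Dehomogenise it to a polynomial $f(y_1,\ldots,y_r)$ of degree less than $2q$. Since $f$ vanishes on $\bF^r$, we can write
$f=\sum_s(y_s^q-y_s)g_s$ with $\deg g_s<q$. Since $\partial f/\partial y_s$ vanishes on $\bF^r$, so does $g_s$.
Hence all $g_s=0$ and $f=0$.
\end{proof}

\begin{prop}\label{affine}
If $A$ is of affine type, then $\Gamma$ is topologically finitely generated and $U$ is dense in $\Gamma$.
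\end{prop}
\begin{proof}
The tables in \cite[ch.~4]{Kac} show that $A$ is $p$-tame unless $p=2$ and $A$ is of type $A_1^{(1)}$, $A_2^{(2)}$,
$C_2^{(1)}$, $D_3^{(2)}$ or $A_4^{(2)}$. Rescaling reduces these five cases to $A_1^{(1)}$ and $C_2^{(1)}$.

In these two cases $\fn_\bQ$ consists of the matrices in $\mathfrak{sp}_{2r}(\bQ[t])$, $r=1$ or $2$, that are strictly upper
triangular modulo $t$ \cite[Th.~7.4, 9.11]{Kac}. The ring $\mU_\bZ$ preserves $\bZ[t]^{2r}$, so $\fn_\bZ$ consists of
integral matrices. Conversely, the integral matrices in $\fn_\bQ$ are spanned by the real root vectors $t^ne_\alpha$ and their
brackets $t^n\alpha^\vee$, and these lie in $\fn_\bZ$. Thus $\fn$ is spanned by real root vectors and their brackets, and $U$ is
dense by ${\bf (F_3)}$.

It also follows that $\fn$, and hence $\Gamma$, acts faithfully on $\bF[[t]]^{2r}$. So $\Gamma$ is the closed subgroup of
$\mathrm{Sp}_{2r}(\bF[[t]])$ generated by the positive real root groups, i.e., the group of matrices that are upper
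unitriangular modulo $t$. Taking the commutator with $\alpha^\vee(1+t)$ multiplies the parameter of the root subgroup of
$\alpha$ by $(1+t)^2-1=t^2$. So $[\Gamma,\Gamma]$ contains all but finitely many positive real root groups. Its leading terms then
fill $\fn_h$ for all large $h$, and its closure is open. Hence the Frattini subgroup of $\Gamma$ is open, and $\Gamma$ is
topologically finitely generated.
\end{proof}

\section{Determinant Obstruction}

Our modules have bases indexed by the ideals of a coloured poset, as in the construction of minuscule representations
from heaps \cite{Gre}. In characteristic $p$ the elements of the poset can also carry Frobenius twists.

Let $Y$ be a finite non-empty poset in which each element $v$ has a \emph{colour} $c(v)\in I$ and a \emph{mass}
$m(v)\in\{1,p,p^2,\ldots\}$. The mass $m(S)$ of a set is the sum of the masses of its elements. Let $Y_n$ be a copy of $Y$ with all
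masses multiplied by $p^n$. We form the poset
$$P\coloneqq Y_0\sqcup Y_1\sqcup Y_2\sqcup\cdots,$$
in which every element of $Y_n$ is below every element of $Y_{n+1}$. Two elements of $P$ are \emph{neighbours} if one covers the
other. A subset is \emph{convex} if it contains every element lying between two of its elements.

We call $Y$ \emph{admissible} if neighbours in $P$ have different colours and
\begin{equation}\label{load}
m(S)\leq b_{i,c(v)}\,m(v)
\end{equation}
whenever $v\in P$, $i\neq c(v)$, and $S$ is a set of neighbours of $v$ of colour $i$ such that $S\cup\{v\}$ is convex.

Let $V\coloneqq\prod_D\bF[D]$, where $D$ runs over the finite ideals (downward closed subsets) of $P$. For $v\in P$ put
$\epsilon_v[D]\coloneqq[D\cup\{v\}]$ if $v\notin D$ and $D\cup\{v\}$ is an ideal, and $\epsilon_v[D]\coloneqq0$ otherwise.

\begin{lemma}\label{module}
If $Y$ is admissible, then the formula
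$$x_i(t)=\prod_{c(v)=i}\big(1+t^{m(v)}\epsilon_v\big)$$
defines an action of $\mU$, and of $\Gamma$, on $V$.
\end{lemma}
\begin{proof}
We have $\epsilon_v^2=0$, and $\epsilon_v$ commutes with $\epsilon_w$ unless $v$ and $w$ are neighbours. As the masses are powers
of $p$, the relations (1) of Theorem~\ref{presentation} follow.

Let $c(v)=j\neq i$. In $x_i(s)\epsilon_vx_i(-s)$ the factors coming from non-neighbours of $v$ cancel. What remains is a sum of
terms, each equal to $\pm s^{m(S)}$ times a product of the $\epsilon_w$, $w\in S\cup\{v\}$, for a set $S$ of neighbours of colour $i$.
Such a product is zero unless $S\cup\{v\}$ is a difference of two ideals, and hence convex. By \eqref{load} the degree in $s$ is
at most $b_{ij}m(v)$. Now
$$x_i(s)x_j(t)x_i(-s)=\prod_{c(v)=j}\big(1+t^{m(v)}x_i(s)\epsilon_vx_i(-s)\big)$$
gives the relations (2). Finally, $\mU_h$ raises the mass by $h$, so $\prod_h\mU_h$ acts as well.
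\end{proof}

We call an admissible $Y$ a \emph{seed} if there is a product $\omega$ of generators $e_i^{(n)}$, whose leftmost factor is some
$e_j=e_j^{(1)}$, such that
\begin{equation}\label{word}
\omega[\emptyset]=\gamma[Y_0]\quad\mbox{ with }\gamma\neq0.
\end{equation}
For example, the chain of two elements of mass $1$ with colours $i$ (below) and $j$ (above) is a seed when $b_{ij}\geq p+1$ and
$b_{ji}\geq2$. This is the condition of Marquis with $p$ in place of $q$.

\begin{theorem}\label{determinant}
If $A$ has a seed, then there is a continuous surjective homomorphism
$$\chi:\Gamma\twoheadrightarrow1+z\bF_p[[z]]\cong\bZ_p^{\bN}.$$
\end{theorem}
\begin{proof}
{\bf Step 1: the definition of $\chi$.}
For an ideal $D$, let $\sigma D$ be the union of $Y_0$ and the image of $D$ under the shift $Y_n\rightarrow Y_{n+1}$. This defines an
injective linear operator $\sigma$ on $V$ with $x_i(t)\sigma=\sigma x_i(t^p)$. Thus
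\begin{equation}\label{twist}
u\,\sigma=\sigma\,\Fr(u)\quad\mbox{ for all }u\in\textstyle\prod_h\mU_h.
\end{equation}
As $\Fr^a$ is trivial on $\Gamma$, the operator $z\coloneqq\sigma^a$ commutes with $\Gamma$. Every finite ideal is uniquely of the
form $\sigma^nD$ with $D\subsetneq Y_0$. So $V$ is a free $\bF[[z]]$-module with the finite basis
$$\sigma^n[D],\qquad 0\leq n<a,\quad D\subsetneq Y_0.$$
Let $\chi(g)$ be the determinant of $g\in\Gamma$ on this module. By \eqref{twist}, $\chi(g)=\chi(\Fr(g))$. The action is defined over
$\bF_p$, so $\chi(\Fr(g))$ is obtained from $\chi(g)$ by raising its coefficients to the $p$-th power. Hence $\chi(g)\in\bF_p[[z]]^\times$.

{\bf Step 2: the leading coefficient.}
Put $d(D)\coloneqq m(D)+m(Y)/(p-1)$, so that $d(\sigma D)=p\,d(D)$. Every ideal $D\subsetneq Y_0$ has
$d(D)\leq d_\ast\coloneqq d(Y_0)-1$. Let $\Omega$ be the set of those with $d(D)=d_\ast$.

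Fix $r\geq1$ and put $h\coloneqq(q^r-1)d_\ast$, a positive integer. Let $g\in\Gamma_h$ have leading term $x\in\fn_h$. For $D\subsetneq Y_0$ we have
$$(g-1)\sigma^n[D]=\sigma^n\big(\Fr^n(g)-1\big)[D]\qquad\mbox{and}\qquad d(D)+h\geq q^rd(D),$$
with equality only for $D\in\Omega$. Thus $g-1$ multiplies $d$ by at least $q^r$, whereas $z$ multiplies it by $q$. It follows that a
product of matrix entries of $g-1$ along a cycle of length $\ell$ is divisible by $z^{r\ell}$. So modulo $z^{r+1}$ only the trace contributes:
\begin{equation}\label{trace}
\chi(g)\equiv1+z^r\sum_{n=0}^{a-1}\tau(x)^{p^n}=1+z^r\,\mathrm{Tr}_{\bF/\bF_p}\tau(x)\pmod{z^{r+1}}.
\end{equation}
Here $\tau(x)$ is the sum over $D\in\Omega$ of the coefficient of $z^r[D]$ in $x[D]$.
In particular, $\chi$ is continuous. As $\Gamma$ is a pro-$p$ group, the image of $\chi$ is a closed subgroup of $1+z\bF_p[[z]]$.

{\bf Step 3: the linear form $\tau$ is non-zero on $\fn_h$.}
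Take $\omega$ as in \eqref{word} and put $\omega_n\coloneqq(\Fr')^n(\omega)$. By \eqref{twist},
$\omega_n\sigma^n[\emptyset]=\gamma\,\sigma^{n+1}[\emptyset]$. Splitting off the leftmost factor, write
$\omega_{ar}\cdots\omega_2\omega_1=e_j^{(q^r)}u$. Then
$$e_j^{(q^r)}u[Y_0]=\gamma^{ar}z^r[Y_0].$$
Comparing values of $d$, we see that $u$ has degree $q^rd_\ast-d(Y_0)=h-1$ and that
$u[Y_0]=\sum_{D\in\Omega}\lambda_Dz^r[D]$ for some scalars $\lambda_D$. For $D\in\Omega$ write $e_j[D]=\mu_D[Y_0]$. Since
$e_j^{(q^r)}z^r=z^re_j$, we get $\sum_D\lambda_D\mu_D=\gamma^{ar}$.

Now consider $x\coloneqq\ad(u)e_j\in\fn_h$. It equals $ue_j$ plus terms $u'e_ju''$ with $u''$ of positive degree. For $D\in\Omega$ the vector
$u''[D]$ lies in $\sigma V$, and $e_j\sigma=0$ by \eqref{twist}. Hence $x[D]=ue_j[D]=\mu_D\,u[Y_0]$ and
$$\tau(x)=\sum_{D\in\Omega}\lambda_D\mu_D=\gamma^{ar}\neq0.$$

By \eqref{trace} and ${\bf (F_1)}$, for every $r\geq1$ the image of $\chi$ contains an element $1+z^r+\cdots$. Being closed, it is
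all of $1+z\bF_p[[z]]$.
\end{proof}

It remains to find enough seeds. The two \emph{sides} of a bridge are the components left after deleting it. We say that a side is a
tail if it is a tail at the opposite end of the bridge. Below, $\delta$ is the Kronecker symbol, and the indices $i,k,l$ in (3) and (4) need
not be distinct.

\begin{prop}\label{seeds}
An irreducible matrix $A$ has a seed in each of the following cases.
\begin{enumerate}
\item A heavy edge lies on a cycle.
\item A bridge $\{i,j\}$ has $b_{ij}\geq p$, the side of $i$ is not a tail, and either $b_{ij}>p$ or the side of $j$ is not a tail.
\item $p$ is odd, and there are $j$ and $i,k\neq j$ with $b_{sj}\geq p\,\delta_{si}+p\,\delta_{sk}$ for all $s\neq j$.
\item $p=2$, and there are $j$ and $i,k,l\neq j$ with $b_{sj}\geq2\delta_{si}+2\delta_{sk}+\delta_{sl}$ for all $s\neq j$.
\item $p=2$, and there are distinct $i,j,k,l$ with $b_{ji}\geq2$, $b_{jk}\geq2$ and $b_{kl}\geq1$.
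\end{enumerate}
\end{prop}
\begin{proof}
We list the layers of $Y$ in brackets, from the bottom to the top. A letter $i$ stands for an element of colour $i$ and mass $1$, and
$i^n$ for an element of colour $i$ and mass $n$. Unless stated otherwise, each element is covered by every element of the next
layer. The order is generated by these relations.

Two observations will be used throughout. First, suppose that $v$ lies in a layer $\{v,v'\}$ and that $v'$ lies between a lower and an
upper neighbour of $v$. Then these two neighbours cannot both belong to a set $S$ in \eqref{load}. Second, consecutive layers will have no
colour in common. So a layer can be added to the union of the previous ones, with coefficient $1$, by applying $e_i^{(n)}$ for each of its
colours $i$, where $n$ is the total mass of that colour in the layer. This gives \eqref{word} whenever the top layer is a single element of mass $1$.

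{\bf (1)} Let $b_{ij}\geq p$ and let $i=i_1,i_2,\ldots,i_r=j$ be the cycle, $r\geq3$. Take
$$Y=(i_1)(i_2)\cdots(i_r).$$
The two neighbours of an element of $P$ have different colours. The only inequality \eqref{load} that needs more than adjacency is $p\leq b_{ij}$.

{\bf (2)} Walk from $i$ into its side along simple edges for as long as there is exactly one way to continue. Since the side is not a tail, we get
a path $i=i_1,\ldots,i_r$, $r\geq1$, such that $i_r$ has either two further adjacent vertices $l\neq l'$, or one further adjacent
vertex $l$ with $b_{li_r}b_{i_rl}\geq2$. Put
$$T_i=(i_1)\cdots(i_r)\,(\ast)\,(i_r)\cdots(i_1).$$
Here $(\ast)$ is $(l\;l')$ in the first case. In the second case it is $(l\;l)$ if $b_{li_r}\geq2$, and $(l)$ otherwise. By the first observation
\eqref{load} holds within $T_i$.

If $b_{ij}>p$, take $Y=T_i\,(j)$. At the top element \eqref{load} reads $1+p\leq b_{ij}$. Otherwise construct $T_j$ in the side of $j$ in the
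same way and take $Y=T_i\,T_j$. At the top element the new inequality is $p\leq b_{ij}$. The other new inequalities need only adjacency.

In (3) and (4) it suffices to check admissibility when $i,k,l$ are distinct and the stated bounds on $b_{sj}$ are equalities. Indeed, let $S$ be a set
of neighbours of $v$ with $S\cup\{v\}$ convex. No element of $S$ lies strictly between two elements of $S\cup\{v\}$, so $S'\cup\{v\}$ is convex for every
$S'\subseteq S$. When colours are merged, the inequalities \eqref{load} therefore simply add up.

{\bf (3)} Take
$$Y=(i\;k)(j)(k\;k)(j)(i^p)(j\;j).$$
In the two-element layers we count lower and upper neighbours separately. The elements of colour $j$ then give the inequalities
$$1,\,3\leq p\ \mbox{ (second layer)},\qquad 2,\,p\leq p\ \mbox{ (fourth layer)},\qquad p\leq p\ \mbox{ (top layer)}.$$
For all other $v$ we have $m(S)\leq m(v)$. This uses $3\leq p$ in the fifth layer, and $2\leq p$ in the bottom layer of $Y_n$, $n\geq1$.
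To get \eqref{word}, add the top layer by applying $e_j$ twice. Then $\gamma=2\neq0$.

{\bf (4)} Take
$$Y=(i\;k)(j)(i\;l)(j)(k^2)(j)(i^2\;l)(j\;j'),$$
where $j'$ has colour $j$ and mass $1$ but is not above the $l$ in the preceding layer. In the two-element layers, lower and upper neighbours of the
same colour count separately, with one exception. For $v=i^2$ the set $S$ may consist of the lower neighbour and $j'$, and then $m(S)=2$.
Going through the layers, we find that for $v$ of colour $j$ the ratio $m(S)/m(v)$ is at most $2$, $2$ and $1$ for the colours $i$, $k$ and $l$
respectively. For all other $v$ it is at most $1$. To get \eqref{word}, add the top two layers by applying $e_i^{(2)}$, $e_j$, $e_l$, $e_j$ in this order.

{\bf (5)} Take
$$Y=(j)(i)(j)(k)(j\;l)(i\;k)(j^2)(i\;k)(j^2\;l)(k\;k'),$$
where $k'$ has colour $k$ and mass $1$ but is not above the $l$ in the preceding layer, and where an $i$ and an $l$ in consecutive layers are
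incomparable. Again, in the two-element layers, lower and upper neighbours of the same colour count separately, with one exception. For the upper
$j^2$ the set $S$ may consist of the lower neighbour $k$ and $k'$, and then $m(S)=2$. The ratio $m(S)/m(v)$ is at most $2$ if $v$ has colour
$i$ or $k$ and $S$ has colour $j$. In all other cases it is at most $1$, and the two colours are adjacent. To get \eqref{word}, add the top two layers by
applying $e_j^{(2)}$, $e_k$, $e_l$, $e_k$ in this order.
\end{proof}

\begin{theorem}\label{wild}
If $A$ is irreducible and is neither $p$-tame nor affine, then $\Gamma$ has $\bZ_p^{\bN}$ as a continuous quotient.
\end{theorem}
\begin{proof}
Suppose that $A$ is not affine and that $\Gamma$ has no such quotient. We show that $A$ is $p$-tame. By Theorem~\ref{determinant} and
Corollary~\ref{change}, none of the cases (1)--(5) of Proposition~\ref{seeds} occurs for $A$, or for any irreducible matrix obtained from $A$ by
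rescaling and passing to dominated matrices. By case (1) all heavy edges are bridges.

{\bf Step 1: every heavy edge has $b_{ij}b_{ji}<2p$.}
Suppose that $b_{ij}\geq p$ and $b_{ij}b_{ji}\geq2p$. Then the pair $(b_{ij},b_{ji})$ dominates $(2p,1)$ or $(p,2)$, and the latter rescales to $(1,2p)$.
For odd $p$ we reach case (3) with $i=k$.

Let $p=2$. If $b_{ij}b_{ji}\geq5$, then, up to order, the pair dominates $(5,1)$ or $(3,2)$, and the latter rescales to $(6,1)$. We reach case (4) with
$i=k=l$. If $b_{ij}b_{ji}=4$, then, as $A$ is not affine, a third vertex $l$ is adjacent to one end of the edge. Call this end $j$ and the other end $i$,
and rescale so that $b_{ij}=4$. We reach case (4) with $i=k$.

{\bf Step 2: tails.}
By Step 1 every heavy edge can be written as $\{i,j\}$ with $b_{ji}=1$ and $p\leq b_{ij}<2p$. By case (2), the side of $i$ is a tail if $b_{ij}>p$, and one of
the two sides is a tail if $b_{ij}=p$. This is what $p$-tameness requires of each heavy edge.

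{\bf Step 3: no two heavy edges share a vertex.}
Suppose that $\{i,j\}$ and $\{j,k\}$ are distinct heavy edges. For each of them the side of $j$ contains the other edge, so it is not a tail. By Step 2
we may rescale so that $b_{ij},b_{kj}\geq p$ and $b_{ji}=b_{jk}=1$. For odd $p$ this is case (3).

Let $p=2$. If one of the two entries, say $b_{ij}$, equals $3$, then we are in case (4) with $l=i$. Otherwise $b_{ij}=b_{kj}=2$ and the subdiagram
$\{i,j,k\}$ is affine. So a fourth vertex $l$ is adjacent to it. If $l$ is adjacent to $j$, this is case (4). If not, we may assume that $l$ is adjacent to $k$,
and rescaling both heavy edges gives case (5).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The image of the natural continuous homomorphism $\widehat{G}\rightarrow G^{ma+}$ is the closure of $G$ \cite[sec.~2]{CRu}. By Theorem~\ref{tame} and
Proposition~\ref{affine}, (4) implies (1) and (3). Clearly (1) implies (2).

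Suppose that (4) fails. Theorem~\ref{wild} gives a continuous surjection $\chi:\Gamma\rightarrow\bZ_p^{\bN}$, so (3) fails. The target is torsion-free
and $U$ is generated by elements of order $p$, so $\chi$ is trivial on $U$.

Finally, assume that $\psi:\widehat{G}\rightarrow G^{ma+}$ is a continuous surjective homomorphism. The pro-$p$ group $\psi(\widehat{U})$ has countable
index, so it is open by Baire's theorem. By ${\bf (F_2)}$ some conjugate $K$ of it lies in $\Gamma$. The group $K$ is topologically generated by torsion
elements, so $K\leq\ker\chi$. This is impossible because $\ker\chi$ has infinite index in $\Gamma$. Hence (2) fails, and so does (1).
\end{proof}

\end{document}
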